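\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The constant $C_2(n)$ and polarization on the polydisc]{On the constant $C_2(n)$ and the sharp polarization inequality on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_2(n)$ be the best constant in the von Neumann inequality for polynomials of degree at most two in $n$ commuting contractions. Gupta and Ray answered a question of Varopoulos by proving that $\lim_n C_2(n)\geq \pi/2$, and showed that non-negative definite quadratic forms can give nothing better. We prove that
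\[\lim_{n\to\infty}C_2(n)>1.65.\]
We also determine two related constants exactly. Let $\mathscr A_n$ be the map which takes a quadratic form, with the supremum norm over $\D^n$, to its symmetric matrix, with the $\ell^\infty\to\ell^1$ norm. The limit of $\|\mathscr A_n\|$ was known to lie between $\pi^2/8$ and $3\sqrt3/4$. We show that it equals $3\sqrt3/4$ and that the convergence is exponentially fast. Thus Harris's polarization inequality for complex $\ell^\infty$ is sharp in degree two. The same number is the best constant in the von Neumann inequality for quadratic forms in $4\times4$ Varopoulos operators.
\end{abstract}

\maketitle

\section{Introduction}
Let $\C_k[Z_1,\ldots,Z_n]$ be the space of complex polynomials in $n$ variables whose degree does not exceed $k$, and let $\|p\|_{\D^n,\infty}$ be the supremum of $|p|$ over the unit polydisc. We write $\mathscr C_n$ for the class of commuting $n$-tuples $\boldsymbol T=(T_1,\ldots,T_n)$ of Hilbert space contractions. The inequality $\|p(\boldsymbol T)\|\leq\|p\|_{\D^n,\infty}$ holds on $\mathscr C_1$ by von Neumann's theorem \cite{vN} and on $\mathscr C_2$ by And\^o's theorem \cite{Ando}. It is false on $\mathscr C_3$, by the examples of Varopoulos and Kaijser \cite{V1} and of Crabb and Davie \cite{CD}. The first of these examples has degree two. The extent of the failure in this degree is measured by the non-decreasing sequence
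\[C_2(n)=\sup\big\{\|p(\boldsymbol T)\|: p\in\C_2[Z_1,\ldots,Z_n],\ \|p\|_{\D^n,\infty}\leq1,\ \boldsymbol T\in\mathscr C_n\big\}.\]

\begin{defi}[Grothendieck Constant]
For an $n\times n$ complex matrix $A=(a_{jk})$, put
\[\|A\|_{\infty\to1}=\sup\Big\{\Big|\sum_{j,k}a_{jk}v_jw_k\Big|:|v_j|\leq1,\ |w_k|\leq1\Big\}.\]
The constant $K_G^\C$ is the smallest $K$ such that $|\sum a_{jk}\langle x_j,y_k\rangle|\leq K\|A\|_{\infty\to1}$ for all $n$, all $A$, and all $x_j,y_k$ in the unit ball of a complex Hilbert space. Taking the matrices, scalars and Hilbert spaces to be real defines $K_G^\R$.
\end{defi}

One has $1.4<K_G^\C<1.405$, where the upper bound is Haagerup's \cite{Haa} and the lower bound is a recent result of Heilman, Jones and Malavolta \cite{HJM}. Krivine \cite{Kr} showed that $K_G^\R<1.783$.

Varopoulos \cite{V2} placed $\lim_nC_2(n)$ between $K_G^\C$ and $2K_G^\C$, and raised the question of whether it equals $K_G^\C$. The best estimates that we know of in the literature are
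\begin{equation}\label{known}
\frac\pi2\leq\lim_{n\to\infty}C_2(n)\leq\frac{3\sqrt3}{4}K_G^\C.
\end{equation}
The upper bound is due to Gupta \cite{G}. The lower bound, which gives a negative answer to the question, comes from the main theorem of Gupta and Ray \cite{GR}: if only quadratic forms with a non-negative definite matrix are allowed, then the limit is exactly $\pi/2=1.5707\ldots$. In Section~\ref{sec:lower} we use indefinite forms to prove that
\begin{equation}\label{new}
\lim_{n\to\infty}C_2(n)>1.65.
\end{equation}

Our forms come from an operator $\alpha P_1-\lambda I-\mu P_3$, where $P_k$ is the projection onto the $k$th Hermite chaos of a real Gaussian space. Operators of this kind are familiar from lower bounds for the Grothendieck constants. The case $\mu=0$ is due to Davie \cite{Davie} and Reeds \cite{Reeds}, and the cubic correction was introduced by Heilman \cite{Hei} and by Jones and Malavolta \cite{JM}. We estimate the form by means of a weight depending on one coordinate. This estimate (Lemma~\ref{weight}) is a counterpart, for complex quadratic forms over a real Gaussian space, of the weighted criterion of Guo, Fang and Lu \cite{GFL} for $K_G^\C$. The numerical work it requires can be done by hand.

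The factor $3\sqrt3/4$ in \eqref{known} comes from polarization. A homogeneous polynomial of degree two can be written uniquely as $p(z)=\sum a_{jk}z_jz_k$ with $A_p=(a_{jk})$ symmetric. Following \cite{GR}, we let $\mathscr A_n$ be the map $p\mapsto A_p$, so that
\[\|\mathscr A_n\|=\sup_{p\neq0}\frac{\|A_p\|_{\infty\to1}}{\|p\|_{\D^n,\infty}}.\]
The bound $\|\mathscr A_n\|\leq3\sqrt3/4$ goes back to Harris \cite{Har}; see also \cite{G}. Tonge \cite{Ton} showed that it cannot be replaced by $1$, and the lower bound $\lim_n\|\mathscr A_n\|\geq\pi^2/8$ is proved in \cite{GR}. In Section~\ref{sec:sharp} we close this gap with an explicit sequence of polynomials:
\[\lim_{n\to\infty}\|\mathscr A_n\|=\frac{3\sqrt3}{4}.\]
The same polynomials show that $3\sqrt3/4=1.2990\ldots$ is the exact von Neumann constant for quadratic forms in any number of commuting contractive $4\times4$ Varopoulos operators. For comparison, the three variable examples of Holbrook \cite{Hol} and of Grinshpan, Kaliuzhnyi-Verbovetskyi and Woerdeman \cite{GKW} give the ratios $6/5$ and about $1.23$.

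We do not determine $\lim_nC_2(n)$ itself, and for general complex coefficients we do not improve the upper bound in \eqref{known}.

\section{Raising the lower bound in the Varopoulos inequality}\label{sec:lower}
In this section we prove \eqref{new}. Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. Let $P_k$ be the orthogonal projection of $L^2(\gamma_d)$ onto the $k$th chaos, that is, the span of the products of Hermite polynomials of total degree $k$. Each $P_k$ preserves real valued functions and commutes with rotations of $\R^d$. The first four normalized Hermite polynomials in one variable are
\[h_0=1,\qquad h_1(x)=x,\qquad h_2(x)=\frac{x^2-1}{\sqrt2},\qquad h_3(x)=\frac{x^3-3x}{\sqrt6}.\]
Given $\alpha,\lambda,\mu>0$, we set
\[R=\alpha P_1-\lambda I-\mu P_3,\qquad Q(f)=\int f\,Rf\,d\gamma_d\]
for complex valued $f\in L^2(\gamma_d)$. No complex conjugate appears in the definition of $Q$. The next two lemmas bound $Q$ on the unit ball of $L^\infty(\gamma_d)$, uniformly in $d$.

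\begin{lemm}\label{weight}
Let $W\in L^1(\gamma_1)$ be bounded below by a positive constant, and let $\beta\in\R$. Suppose that
\begin{gather}
\mu\int\frac{h_j^2}{W}\,d\gamma_1\leq1\qquad(j=0,1,2,3),\label{cond1}\\
\alpha\Big(\int\frac{(h_1+\beta h_3)^2}{2\lambda+W}\,d\gamma_1+\frac{\beta^2}{\mu}\Big)\leq1.\label{cond2}
\end{gather}
Then, for every $d\geq2$ and every measurable $f:\R^d\to\overline\D$,
\[|Q(f)|\leq\lambda+\int W\,d\gamma_1.\]
\end{lemm}

\begin{proof}
After multiplying $f$ by a unimodular constant, we may assume that $Q(f)\geq0$. Write $f=s+it$ with $s,t$ real. Then $s^2+t^2\leq1$ and
\[Q(f)=\Re Q(f)=Q(s)-Q(t).\]
After a rotation of $\R^d$, we may also assume that $P_1s=\sigma x_1$ for some $\sigma\in\R$. For the rest of the proof, $W$ and $h_j$ are regarded as functions of the coordinate $x_1$, and integrals are taken with respect to $\gamma_d$.

Put $\tau=\int sh_3$, so that $\tau^2\leq\|P_3s\|_2^2$. Since $\sigma=\int s(h_1+\beta h_3)-\beta\tau$, the Cauchy--Schwarz inequality gives
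\[\sigma^2\leq\Big(\int(2\lambda+W)s^2+\mu\tau^2\Big)\Big(\int\frac{(h_1+\beta h_3)^2}{2\lambda+W}+\frac{\beta^2}{\mu}\Big).\]
By \eqref{cond2}, we have $\alpha\sigma^2\leq\int(2\lambda+W)s^2+\mu\|P_3s\|_2^2$. Therefore
\begin{equation}\label{realpart}
Q(s)=\alpha\sigma^2-\lambda\|s\|_2^2-\mu\|P_3s\|_2^2\leq\int(\lambda+W)s^2.
\end{equation}

Next let $g=P_3t$. We can write $g=\sum_{j=0}^3h_j(x_1)g_j(x_2,\ldots,x_d)$, where $g_j$ lies in the chaos of order $3-j$ of $L^2(\gamma_{d-1})$. The functions $g_j$ are mutually orthogonal, so \eqref{cond1} yields
\[\int\frac{g^2}{W}=\sum_{j=0}^3\|g_j\|_2^2\int\frac{h_j^2}{W}\leq\frac{\|g\|_2^2}{\mu}.\]
It follows that $\|g\|_2^4=(\int tg)^2\leq\mu^{-1}\|g\|_2^2\int Wt^2$, and hence that $\mu\|P_3t\|_2^2\leq\int Wt^2$. Consequently
\begin{equation}\label{imagpart}
-Q(t)\leq\lambda\|t\|_2^2+\mu\|P_3t\|_2^2\leq\int(\lambda+W)t^2.
\end{equation}
Adding \eqref{realpart} and \eqref{imagpart}, and using $s^2+t^2\leq1$, we obtain the result.
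\end{proof}

\begin{lemm}\label{numbers}
Let $\alpha=1.277$, $\lambda=1/8$ and $\mu=3/20$. Then $|Q(f)|\leq0.6981$ for every $d\geq2$ and every measurable $f:\R^d\to\overline\D$.
\end{lemm}

\begin{proof}
Take $\beta=\sqrt6/50$, so that $\beta^2/\mu=0.016$ and
\[y(x):=h_1(x)+\beta h_3(x)=0.94\,x+0.02\,x^3.\]
Let $W$ be the even function given on $[0,\infty)$ by
\[W(x)=\begin{cases}1/20,&0\leq x<1/4,\\ 1/10,&1/4\leq x<2/5,\\ y(x)-1/4,&x\geq2/5.\end{cases}\]
Then $W\geq1/20$. For an interval $J$ write $[F]_J=\int_JF(x)e^{-x^2/2}\,dx$, and omit the subscript when $J=[0,\infty)$. For even $F$ we have $\int F\,d\gamma_1=\sqrt{2/\pi}\,[F]$, and $\sqrt{2/\pi}<0.797885$.

Each entry in the following table has an error smaller than $10^{-6}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$J$&$[1]_J$&$[y^2]_J$&$[y]_J$\\ \hline
$[0,1/4)$&$0.247420$&$0.004524$&\\ \hline
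$[1/4,2/5)$&$0.142164$&$0.013520$&\\ \hline
$[2/5,\infty)$&$0.863730$&&$0.907608$\\ \hline
\end{tabular}
\end{center}
The first two rows come from the alternating series
\begin{align*}
[1]_{[0,a)}&=a-\frac{a^3}{6}+\frac{a^5}{40}-\frac{a^7}{336}+\cdots,\\
[y^2]_{[0,a)}&=\frac{0.8836}{3}a^3-\frac{0.4042}{5}a^5+\frac{0.09205}{7}a^7-\frac{0.1669}{108}a^9+\cdots.
\end{align*}
The last row comes from $[1]=\sqrt{\pi/2}$ and $[y]_{[2/5,\infty)}=0.9832\,e^{-0.08}$. The table gives
\begin{align*}
[W]&=\tfrac1{20}[1]_{[0,1/4)}+\tfrac1{10}[1]_{[1/4,2/5)}+[y-\tfrac14]_{[2/5,\infty)}<0.71827,\\
\Big[\frac{y^2}{2\lambda+W}\Big]&=\tfrac{10}{3}[y^2]_{[0,1/4)}+\tfrac{20}{7}[y^2]_{[1/4,2/5)}+[y]_{[2/5,\infty)}<0.96133.
\end{align*}
Hence
\begin{equation}\label{means}
\int W\,d\gamma_1<0.5731,\qquad\int\frac{y^2}{2\lambda+W}\,d\gamma_1<0.76704.
\end{equation}
Since $1.277\,(0.76704+0.016)<1$, condition \eqref{cond2} holds.

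We turn to \eqref{cond1}. For $x\geq2/5$ we have $W(x)\geq0.94x-0.25$. Thus, for $2/5\leq a<b$,
\[[1/W]_{[a,b]}\leq\frac{e^{-a^2/2}}{0.94}\log\frac{0.94b-0.25}{0.94a-0.25}.\]
For the intervals $[0.4,0.6]$, $[0.6,0.8]$ and $[0.8,1]$, the right side is less than $0.897$, $0.417$ and $0.246$ respectively. So $[1/W]_{[2/5,1]}<1.56$. For $x\geq1$ we have $W(x)\geq0.71x$, and therefore
\[[1/W]_{[1,\infty)}\leq\frac1{1.42}\int_{1/2}^\infty\frac{e^{-u}}{u}\,du=\frac{0.5597\ldots}{1.42}<0.4.\]
The table also gives $[1/W]_{[0,2/5)}<6.38$. Altogether, $[h_0^2/W]<8.34$.

For $j=1,2,3$ we have $h_j^2\leq1/2$ on $[0,2/5]$ and $h_j^2\leq1$ on $[2/5,1]$, while $[h_j^2]=\sqrt{\pi/2}$. Hence
\[[h_j^2/W]<\frac{6.38}{2}+1.56+\frac{\sqrt{\pi/2}}{0.71}<8.34.\]
As $8.34\sqrt{2/\pi}<20/3=1/\mu$, condition \eqref{cond1} holds. Lemma~\ref{weight} and \eqref{means} now give $|Q(f)|\leq0.125+0.5731$.
\end{proof}

To pass from $Q$ to commuting contractions, we use the operators of Varopoulos \cite{V1,V2}, in the form in which they appear in \cite{GR}.

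\begin{defi}[Varopoulos Operator]
For column vectors $x,y\in\C^d$, the Varopoulos operator $T_{x,y}$ acts on $\C\oplus\C^d\oplus\C$ by the matrix
\[T_{x,y}=\begin{pmatrix}0&x^{\rm t}&0\\0&0&y\\0&0&0\end{pmatrix}.\]
We abbreviate $T_{x,x}$ to $T_x$.
\end{defi}

We have $\|T_{x,y}\|=\max\{\|x\|,\|y\|\}$. The product $T_{x,y}T_{x',y'}$ has the entry $x^{\rm t}y'$ in its upper right corner and zeros elsewhere. Hence the operators $T_j=T_{x_j,y_j}$ commute precisely when the matrix $(x_j^{\rm t}y_k)$ is symmetric, which is automatic if $x_j=y_j$ for all $j$. For such a commuting tuple and $p(z)=\sum a_{jk}z_jz_k$,
\begin{equation}\label{value}
\|p(\boldsymbol T)\|=\Big|\sum_{j,k=1}^na_{jk}\,x_j^{\rm t}y_k\Big|.
\end{equation}

\begin{thm}\label{main}
We have
\[\lim_{n\to\infty}C_2(n)\geq\frac{1.152}{0.6981}>1.65.\]
This bound is already obtained from homogeneous polynomials with real coefficients and tuples $(T_{u_1},\ldots,T_{u_n})$ in which the $u_j$ are real unit vectors.
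\end{thm}

\begin{proof}
Fix $d\geq2$, and let $\alpha,\lambda,\mu$ be as in Lemma~\ref{numbers}. Since the unit sphere is compact, there are a finite measurable partition $E_1,\ldots,E_n$ of $\R^d\setminus\{0\}$ and unit vectors $u_1,\ldots,u_n\in\R^d$ such that $\big\|u_j-x/\|x\|\big\|\leq d^{-1/2}$ for all $x\in E_j$. Define
\[a_{jk}=\int\mathbf 1_{E_j}\,R\mathbf 1_{E_k}\,d\gamma_d\in\R,\qquad p(z)=\sum_{j,k=1}^na_{jk}z_jz_k=Q\Big(\sum_{j=1}^nz_j\mathbf 1_{E_j}\Big).\]
By Lemma~\ref{numbers}, $\|p\|_{\D^n,\infty}\leq0.6981$.

Let $R$ act coordinatewise on $L^2(\gamma_d;\R^d)$. Its eigenvalues are $\alpha-\lambda$, $-\lambda$ and $-\lambda-\mu$, so $\|R\|=\alpha-\lambda=1.152$. The functions $U=\sum_ju_j\mathbf 1_{E_j}$ and $X(x)=x/\sqrt d$ are unit vectors in this space, and $RX=1.152\,X$. Moreover,
\[\int\Big\|\frac{x}{\|x\|}-\frac{x}{\sqrt d}\Big\|^2d\gamma_d=\int\Big(1-\frac{\|x\|}{\sqrt d}\Big)^2d\gamma_d\leq\int\Big(1-\frac{\|x\|^2}{d}\Big)^2d\gamma_d=\frac2d.\]
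Thus $\|U-X\|_2\leq3/\sqrt d$. Using \eqref{value}, we get
\begin{align*}
\|p(T_{u_1},\ldots,T_{u_n})\|=|\langle RU,U\rangle|&\geq\langle RX,X\rangle-2\|R\|\,\|U-X\|_2\\
&\geq1.152\,\big(1-6/\sqrt d\,\big).
\end{align*}
The sequence $C_2(n)$ is non-decreasing, so the theorem follows on letting $d\to\infty$.
\end{proof}

Since $K_G^\C<1.405$, we can raise the factor $1.118$ in the answer given in \cite{GR} to the question of Varopoulos.

\begin{coro}
$\lim_{n\to\infty}C_2(n)>1.174\,K_G^\C$.
\end{coro}

The following simple observation limits how much further one can go with real coefficients.

\begin{prop}\label{realcoef}
If $p\in\C_2[Z_1,\ldots,Z_n]$ has real coefficients and $\boldsymbol T\in\mathscr C_n$, then $\|p(\boldsymbol T)\|\leq K_G^\R\,\|p\|_{\D^n,\infty}$.
\end{prop}

\begin{proof}
Replacing $p$ by $z_0^2\,p(z/z_0)$ and adjoining $T_0=I$ changes neither side. So we may assume that $p=\sum a_{jk}z_jz_k$ with $(a_{jk})$ real and symmetric. For $\varepsilon,\delta\in\{-1,1\}^n$, the point $z=\frac12(\varepsilon+\delta)+\frac i2(\varepsilon-\delta)$ has unimodular coordinates, and $\Re p(z)=\sum a_{jk}\varepsilon_j\delta_k$. Hence the real $\infty\to1$ norm of $(a_{jk})$ is at most $\|p\|_{\D^n,\infty}$. For unit vectors $\xi$ and $\eta$, the real Grothendieck inequality then gives
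\[\Re\langle p(\boldsymbol T)\xi,\eta\rangle=\sum_{j,k}a_{jk}\Re\langle T_k\xi,T_j^*\eta\rangle\leq K_G^\R\,\|p\|_{\D^n,\infty}.\qedhere\]
\end{proof}

\begin{rema}
By Theorem~\ref{main} and Proposition~\ref{realcoef}, the analogue of $\lim_nC_2(n)$ for polynomials with real coefficients lies between $1.65$ and $1.783$. Since $K_G^\C>1.4$, the upper bound in \eqref{known} exceeds $1.818$. Thus, for real coefficients, neither end of \eqref{known} is sharp.
\end{rema}

\section{Examples of Varopoulos--Kaijser type and the norm of \texorpdfstring{$\mathscr A_n$}{An}}\label{sec:sharp}
In this section we compute $\lim_n\|\mathscr A_n\|$. For $n\geq4$, put $\theta_j=\pi j/n$ and
\[q_n(z)=\frac1{n^2}\sum_{j,k=1}^n\big(2\cos(\theta_j-\theta_k)-\cos3(\theta_j-\theta_k)\big)z_jz_k.\]
Let $(a_{jk})$ be the symmetric matrix of $q_n$. We have
\[(2\cos\phi-\cos3\phi)\cos\phi=1+\tfrac12\cos2\phi-\tfrac12\cos4\phi\]
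and $\sum_je^{2i\theta_j}=\sum_je^{4i\theta_j}=0$. Therefore
\begin{equation}\label{one}
\sum_{j,k=1}^na_{jk}e^{i\theta_j}e^{-i\theta_k}=\sum_{j,k=1}^na_{jk}\cos(\theta_j-\theta_k)=1.
\end{equation}
The main task is to estimate the supremum norm of $q_n$. As in Lemma~\ref{weight}, we first make a rotation and then dominate the quadratic form by a weighted $L^2$ norm. On the circle this procedure turns out to lose nothing in the limit. For $c=(c_0,c_1,c_2,c_3)\in\C^4$, let
\[H(c)=\frac12|c_0|^2+\frac34\sum_{k=1}^3\Big|c_k+\frac{c_{k-1}}{\sqrt3}\Big|^2.\]

\begin{lemm}\label{algebra}
If $\Im c_1=\Im c_2$, then $\frac{3\sqrt3}{4}\Re(2c_1c_2-c_0c_3)\leq H(c)$.
\end{lemm}

\begin{proof}
Expanding the squares, we find
\[H(c)=\tfrac34\big(|c_0|^2+|c_3|^2\big)+|c_1|^2+|c_2|^2+\tfrac{\sqrt3}{2}\Re\big(c_0\bar c_1+c_1\bar c_2+c_2\bar c_3\big).\]
Write $c_1=u-v$, $c_2=u+v$, $c_0=U-V$ and $c_3=U+V$. By hypothesis $v$ is real. In these variables,
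\begin{gather*}
H(c)=\big(2+\tfrac{\sqrt3}{2}\big)|u|^2+\big(2-\tfrac{\sqrt3}{2}\big)v^2+\tfrac32\big(|U|^2+|V|^2\big)+\sqrt3\Re(U\bar u+Vv),\\
2c_1c_2-c_0c_3=2u^2-2v^2-U^2+V^2.
\end{gather*}
Denote real and imaginary parts by the subscripts $1$ and $2$. Then the difference $H(c)-\frac{3\sqrt3}{4}\Re(2c_1c_2-c_0c_3)$ equals
\begin{align*}
&(2-\sqrt3)u_1^2+\sqrt3\,u_1U_1+\tfrac34(2+\sqrt3)U_1^2\\
{}+{}&(2+\sqrt3)v^2+\sqrt3\,vV_1+\tfrac34(2-\sqrt3)V_1^2\\
{}+{}&(2+\sqrt3)u_2^2+\sqrt3\,u_2U_2+\tfrac34(2-\sqrt3)U_2^2\\
{}+{}&\sqrt3\,u_2^2+\tfrac34(2+\sqrt3)V_2^2.
\end{align*}
Each of the first three lines is a perfect square, because $(2-\sqrt3)(2+\sqrt3)=1$. The last line is also non-negative.
\end{proof}

\begin{lemm}\label{supnorm}
For $n\geq4$,
\[\|q_n\|_{\D^n,\infty}\leq\frac{4}{3\sqrt3}(1+\varepsilon_n),\qquad\text{where }\varepsilon_n=\tfrac12\,3^{-(n-3)/2}.\]
\end{lemm}

\begin{proof}
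Let $z\in\overline\D^n$. After multiplying $z$ by a unimodular constant, we may assume that $q_n(z)\geq0$. For $k\in\mathbb Z$, put
\[b_k=\frac1n\sum_{j=1}^nz_je^{-i(2k-3)\theta_j}.\]
This $n$-periodic sequence is the discrete Fourier transform of $(z_je^{3i\theta_j})_j$, and $q_n(z)=2b_1b_2-b_0b_3$. Choose a unimodular $\omega$ for which $\omega(b_2+\bar b_1)$ is real, and set $c_k=\omega^{2k-3}b_k$. Then $\Im c_1=\Im c_2$ and $q_n(z)=2c_1c_2-c_0c_3$. By Lemma~\ref{algebra}, it is enough to show that $H(c_0,c_1,c_2,c_3)\leq1+\varepsilon_n$.

Let $\rho=1/\sqrt3$ and $d_k=c_k+\rho c_{k-1}$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{k=1}^n|d_k|^2=\frac1n\sum_{j=1}^n\big|1+\rho\,\bar\omega^2e^{2i\theta_j}\big|^2|z_j|^2\leq1+\rho^2=\frac43.
\end{equation}
It also gives $2|c_0c_3|\leq|b_0|^2+|b_3|^2\leq1$, since $n\geq4$. Next, we have the telescoping sum
\[\sum_{k=4}^n(-\rho)^{n-k}d_k=c_n-(-\rho)^{n-3}c_3.\]
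Using the Cauchy--Schwarz inequality and $|c_n|=|c_0|$, we obtain
\[\sum_{k=4}^n|d_k|^2\geq(1-\rho^2)\big|c_n-(-\rho)^{n-3}c_3\big|^2\geq\frac23\big(|c_0|^2-\rho^{n-3}\big).\]
Substituting this into \eqref{parseval} and multiplying by $3/4$, we get
\[\frac34\sum_{k=1}^3|d_k|^2+\frac12|c_0|^2\leq1+\frac12\rho^{n-3},\]
which is the required inequality.
\end{proof}

The matching upper bounds rest on the Schwarz lemma argument that underlies the estimates of Harris \cite{Har} and Gupta \cite{G}. We need it under a slightly weaker hypothesis than usual, so we include the proof.

\begin{lemm}\label{schwarz}
Let $p(z)=\sum a_{jk}z_jz_k$, where $(a_{jk})$ is any complex symmetric $n\times n$ matrix. If $\xi,\eta\in\C^n$ satisfy $|\xi_j|^2+|\eta_j|^2\leq2$ for every $j$, then
\[\Big|\sum_{j,k=1}^na_{jk}\xi_j\eta_k\Big|\leq\frac{3\sqrt3}{4}\|p\|_{\D^n,\infty}.\]
\end{lemm}

\begin{proof}
Put $v=\xi/\sqrt3$ and $w=2\eta/3$. Then $|v_j|<1$ and
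\[|v_j|^2+|w_j|\leq\frac{2-|\eta_j|^2+2|\eta_j|}{3}\leq1.\]
Hence $r_j=w_j/(1-|v_j|^2)$ has modulus at most $1$. The functions
\[\phi_j(\zeta)=\frac{v_j+r_j\zeta}{1+\bar v_jr_j\zeta}\]
therefore define a holomorphic map $\phi:\D\to\D^n$ with $\phi(0)=v$ and $\phi'(0)=w$. Cauchy's estimate gives
\[\frac{4}{3\sqrt3}\Big|\sum_{j,k}a_{jk}\xi_j\eta_k\Big|=\Big|2\sum_{j,k}a_{jk}v_jw_k\Big|=|(p\circ\phi)'(0)|\leq\|p\|_{\D^n,\infty}.\qedhere\]
\end{proof}

\begin{thm}\label{polarization}
For every $n\geq4$,
\[\frac{3\sqrt3}{4}\Big(1+\tfrac12\,3^{-(n-3)/2}\Big)^{-1}\leq\|\mathscr A_n\|\leq\frac{3\sqrt3}{4}.\]
In particular, $\lim_{n\to\infty}\|\mathscr A_n\|=3\sqrt3/4$.
\end{thm}

\begin{proof}
By \eqref{one}, $\|A_{q_n}\|_{\infty\to1}\geq1$. Together with Lemma~\ref{supnorm}, this gives the lower bound. The upper bound, which is Harris's, is the case $\xi,\eta\in\overline\D^n$ of Lemma~\ref{schwarz}.
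\end{proof}

\begin{rema}
The upper bound in \eqref{known} is deduced in \cite{G} from the estimate $\|D^2f(0)\|_{\infty\to1}\leq3\sqrt3/2$ for holomorphic maps $f:\D^n\to\D$. Taking $f=q_n/\|q_n\|_{\D^n,\infty}$, we see that $3\sqrt3/2$ is the best constant independent of $n$ in that estimate.
\end{rema}

The tuples in Theorem~\ref{main} act on $\C\oplus\C^d\oplus\C$ with $d$ large. We finish with the exact constant for $d=2$.

\begin{thm}\label{fourbyfour}
Let $p$ be a homogeneous polynomial of degree two in $n$ variables, and let $\boldsymbol T$ be a commuting $n$-tuple of contractive Varopoulos operators on $\C\oplus\C^2\oplus\C$. Then
\[\|p(\boldsymbol T)\|\leq\frac{3\sqrt3}{4}\|p\|_{\D^n,\infty}.\]
No smaller constant is valid for all $n$.
\end{thm}

\begin{proof}
Let $T_j=T_{x_j,y_j}$, and let $X$ and $Y$ be the $2\times n$ matrices with columns $x_j$ and $y_j$. By commutativity, $M=X^{\rm t}Y=Y^{\rm t}X$. If $M$ has rank at most one, then $m_{jk}=z_jz_k$ for some $z\in\C^n$, and $|z_j|^2=|x_j^{\rm t}y_j|\leq1$. In this case \eqref{value} gives $\|p(\boldsymbol T)\|=|p(z)|\leq\|p\|_{\D^n,\infty}$.

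Suppose now that $M$ has rank two. Then $X^{\rm t}$ and $Y^{\rm t}$ are injective, so $\ker X=\ker M=\ker Y$. Hence $Y=SX$ for a $2\times2$ matrix $S$, which is symmetric because $X^{\rm t}SX$ is symmetric and $X$ is onto. By Takagi's factorization, $S=U^{\rm t}\Sigma U$ with $U$ unitary and $\Sigma$ diagonal and non-negative. The vectors $w_j=\Sigma^{1/2}Ux_j$ satisfy $w_j^{\rm t}w_k=m_{jk}$ and
\[\|w_j\|^2=\langle\Sigma Ux_j,Ux_j\rangle\leq\|y_j\|\,\|x_j\|\leq1.\]
Write $w_j=(w_j',w_j'')^{\rm t}$, and put $\xi_j=w_j'+iw_j''$ and $\eta_j=w_j'-iw_j''$. Then
\[|\xi_j|^2+|\eta_j|^2\leq2,\qquad m_{jk}=\tfrac12(\xi_j\eta_k+\eta_j\xi_k).\]
The inequality now follows from \eqref{value} and Lemma~\ref{schwarz}.

Finally, take $u_j=(\cos\theta_j,\sin\theta_j)^{\rm t}$. By \eqref{value} and \eqref{one}, we have $\|q_n(T_{u_1},\ldots,T_{u_n})\|=1$. Lemma~\ref{supnorm} then shows that the constant cannot be lowered.
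\end{proof}

\end{document}
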